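\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ev}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf $\cN=1$ Fixed Points of Bifundamental Chern-Simons Theories\\
and a New Candidate for the Squashed Seven Sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
We classify the weakly coupled, parity-invariant superconformal $U(N)_k\times U(N)_{-k}$ Chern-Simons theories with four bifundamental $\cN=1$ multiplets and $Sp(2)$ symmetry. To all orders in $1/k$ there are nine of them for every $N\ge2$, except for $N=3$, where there are seven. One is the $\cN=6$ theory. Another is the theory of Ooguri and Park, which turns out to have $\cN=2$ supersymmetry and $SU(4)$ flavor symmetry, and so cannot be dual to the squashed seven sphere. All the others have exactly $\cN=1$ supersymmetry. Precisely one of them reproduces the signs of the Cayley form on the cone over the squashed sphere, and we conjecture that it is dual to M theory on $AdS_4\times$ squashed $S^7/\mathbb{Z}_{k-N}$. The classification rests on the two-loop beta function of the general $\cN=1$ Chern-Simons-matter theory, which we derive.

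\section{Introduction}

Aharony, Bergman, Jafferis and Maldacena (ABJM) \cite{ABJM} proposed that M theory on $AdS_4\times S^7/\mathbb{Z}_k$ is dual to an $\cN=6$ Chern-Simons theory with gauge group $U(N)\times U(N)$. The seven sphere has a second, squashed, Einstein metric, which gives an $\cN=1$ vacuum \cite{ADP} whose Kaluza-Klein spectrum is now known \cite{DMS,KN}. Ooguri and Park \cite{OP} looked for its dual among $Sp(2)$-invariant theories with the ABJM field content. They found one supersymmetric Lagrangian besides that of ABJM and conjectured that it describes the squashed sphere.

Supersymmetry alone does not single out these two Lagrangians. Gaiotto and Tomasiello \cite{GT} wrote down a continuous family of $Sp(2)$-invariant $\cN=1$ superpotentials, and argued that the ABJM fixed point persists in it when the levels are slightly unbalanced. Since $\cN=1$ superpotentials are renormalized, finding the other conformal members requires the beta function. Two-loop flows around ABJM have been computed for $\cN=2$ deformations \cite{ASW,BPS}. For $\cN=1$ gauge theories, the two-loop results of \cite{AGK,AKK} cover one complex multiplet with up to two quartic couplings, and were shown to be gradient flows in \cite{JJP}. They do not contain the coupling that breaks $SU(4)$ to $Sp(2)$.

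In this paper we obtain the two-loop beta function for an arbitrary gauge group, representation and quartic $\cN=1$ superpotential. We use it to find all weakly coupled fixed points with $Sp(2)$ and parity symmetry at every finite $N\geq2$, together with their supersymmetry and flavor symmetry. Five of them (three for $N=3$) have exactly the symmetry of the squashed background. We then select one of these by comparison with the geometry. Our field theory results are perturbative: fixed points are formal power series in $1/k$, in a subtraction scheme that respects the classical gauge symmetry, supersymmetry, flavor symmetry and parity. The duality itself is a conjecture.

Section 2 describes the theories and states the classification. Section 3 compares the fixed points with M theory. Appendix A derives the general beta function, appendix B evaluates it for bifundamental matter, and appendix C finds its zeros and their symmetries.

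\section{Classification of the $Sp(2)$-invariant superconformal theories}

\subsection{Review of the $\cN=1$ superspace description}

The matter fields are four complex $\cN=1$ superfields $X_A$, which are $N\times N$ matrices in the bifundamental representation. We write $X^A=(X_A)^\dagger$. The $Sp(2)$ invariant is $\Omega_{AB}=\Omega^{AB}$, with $\Omega_{12}=\Omega_{34}=1$. The gauge fields $A,\hat A$ have levels $k>0$ and $-k$, defined in dimensional reduction, where they receive no shift \cite{CSW}.

Parity is a reflection of space combined with
\begin{equation}\label{parity}
X_A\to X_A^T,\qquad A\leftrightarrow-\hat A^T .
\end{equation}
The measure $d^2\theta$ is odd under the reflection, so the real superpotential $W$ must be odd under \eqref{parity}. There are three single-trace quartic invariants \cite{GT},
\begin{equation}
\begin{gathered}
O_1=\tr\,X_AX^AX_BX^B,\qquad O_2=\tr\,X^AX_AX^BX_B,\\
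O_3=\Omega^{AB}\Omega_{CD}\,\tr\,X_AX^CX_BX^D .
\end{gathered}
\end{equation}
Transposition exchanges $O_1$ with $O_2$ and reverses the sign of $O_3$. It leaves $\tr\,X_AX^B$ fixed, so it forbids the mass term and all double-trace terms. The general renormalizable theory with our symmetries therefore has
\begin{equation}\label{W}
W=\frac{\pi}{k}\big[x\,(O_1-O_2)+y\,O_3\big],\qquad x,y\in\mathbb{R},
\end{equation}
and this family is closed under renormalization at finite $N$. The fields are canonically normalized, with scalar potential $\tr\,|\partial W/\partial X^A|^2$. The ABJM theory is the point $(x,y)=(-1,2)$.

\subsection{The Lagrangian of Ooguri and Park}

In the Lagrangian of \cite{OP}, $\Omega$ appears only in the Yukawa couplings of the fermions $\Psi^A,\Psi_A$. Put $\psi_A=\Omega_{AB}\Psi^B$ and $\psi^A=\Omega^{AB}\Psi_B$, so that their supersymmetry acts as $\delta X_A=i\bar\epsilon\psi_A$. The kinetic term keeps its form, and the Yukawa terms become, in their normalization,
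\begin{equation}
\frac{ik}{2\pi}\tr\big[\bar\psi^A\psi_AX^BX_B-\bar\psi_A\psi^AX_BX^B
-2\bar\psi^A\psi_BX^BX_A+2\bar\psi_A\psi^BX_BX^A\big].
\end{equation}
The tensor $\Omega$ has disappeared, so there is an $SU(4)$ flavor symmetry. The action is also invariant under a phase rotation of $\psi_A$ alone, which turns the supercharge into a second one.

This is the $\cN=2$ theory of four bifundamental chiral multiplets with no holomorphic superpotential, one of the superconformal theories of \cite{GY}. It lies at $(x,y)=(1,0)$. It has more conserved currents and supercurrents than the squashed background has massless vectors and gravitini, so the two cannot be dual.

\subsection{The fixed points}

Let $\nu=N^2-1$. We show in appendices A and B that, at two loops,
\begin{equation}\label{flow}
\frac{dx}{d\log\mu}=\frac{b_x}{2k^2},\qquad \frac{dy}{d\log\mu}=\frac{b_y}{2k^2},
\end{equation}
where
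\begin{equation}\label{b}
\begin{split}
b_x={}&\nu\,(13x^3+11x^2y+5xy^2+y^3+x^2+2xy-y^2-13x-y-1)\\
&-11x^3-17x^2y+xy^2+3y^3+5x^2+2xy-y^2+3x+3y+3,\\
b_y={}&2yq,\\
q={}&\nu\,(3x^2+4xy+2y^2-2x-5)+9x^2+8xy+y^2+2x+4y-3 .
\end{split}
\end{equation}
At a zero, the two quartic operators in $W$ have dimensions $2+\gamma$, where the $\gamma$ are the eigenvalues of $J/2k^2$ and $J=\partial(b_x,b_y)/\partial(x,y)$.

Our main result is the following. It holds for every $N\ge2$ and is proved in appendix C.
\begin{enumerate}
\item There are exactly nine weakly coupled fixed points if $N\ne3$, and seven if $N=3$. All have $\det J\neq0$, and each extends uniquely to all orders in $1/k$.
\item One is the $\cN=6$ theory and one is the $\cN=2$ theory above. The others have exactly $\cN=1$ supersymmetry. Two of them have $y=0$ and continuous global symmetry $SU(4)\times U(1)$. The remaining five (three for $N=3$) have $Sp(2)\times U(1)$.
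\item Exactly one fixed point $(x_*,y_*)$ satisfies
\begin{equation}\label{quadrant}
x>0>x+y .
\end{equation}
It is infrared stable within the family \eqref{W}.
\end{enumerate}

For $N=2$ the last point is $(x_*,y_*)=(3,-6)$. Its superpotential is, at leading order, $-3$ times that of ABJM, and $\gamma=72/k^2,\ 408/k^2$. As $N\to\infty$ the fixed points tend to the following values.
\begin{center}
\begin{tabular}{c|c|c|c}
$(x,y)$ & $\cN$ & flavor symmetry & $\gamma\,k^2/N^2$\\ \hline
$(-1,\,2)$ & 6 & $U(1)$ & $2,\ 8$\\
$(1,\,0)$ & 2 & $SU(4)\times U(1)$ & $14,\ -4$\\
$(-1/13,\,0)$ & 1 & $SU(4)\times U(1)$ & $-6.5,\ -4.8$\\
$(-1,\,0)$ & 1 & $SU(4)\times U(1)$ & $12,\ 0$\\
$(-1,\,0)$ & 1 & $Sp(2)\times U(1)$ & $12,\ 0$\\
$(1/3,\,4/3)$ & 1 & $Sp(2)\times U(1)$ & $13.2,\ 2.3$\\
$(-0.565,\,1.897)$ & 1 & $Sp(2)\times U(1)$ & $9.7,\ -1.3$\\
$(-0.476,\,-0.907)$ & 1 & $Sp(2)\times U(1)$ & $10.2,\ -1.8$\\
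$(x_*,y_*)=(2.378,\,-3.810)$ & 1 & $Sp(2)\times U(1)$ & $45.3,\ 15.4$
\end{tabular}
\end{center}
The two points that tend to $(-1,0)$ are distinct at every finite $N$.

The derivation of \eqref{b} uses neither $\cN=6$ supersymmetry nor gradient flow, so both provide checks.
\begin{itemize}
\item Both $b_x$ and $b_y$ vanish at $(-1,2)$ for all $N$.
\item There $\gamma=2(N^2+8)/k^2$ and $8(N^2-1)/k^2$. At large $N$ these equal the eigenvalues of the Minahan-Zarembo Hamiltonian \cite{MZ} on the length-four singlet and $\mathbf{20}$ that are antisymmetric in both pairs of indices. At $N=2$ they coincide, as the $SO(8)$ symmetry of the $SU(2)\times SU(2)$ theory requires.
\item The one-form $(3b_x+b_y)dx+(b_x+2b_y)dy$ is closed. The flow is thus a gradient flow with a constant positive metric, and $J$ has real eigenvalues.
\end{itemize}

\section{Comparison with M theory}

\subsection{The signs of the Cayley form}

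Write the round metric on $S^7$ as $ds_4^2+ds_2^2+\eta^2$, where the first two terms describe $\mathbb{C}P^3$ as an $S^2$ bundle over $S^4$. Then $d\eta=2(\omega_2+\omega_4)$, where $\omega_2+\omega_4$ is the corresponding splitting of the K\"ahler form. Consider the cone
\begin{equation}
ds^2=dr^2+r^2\big[R_4^2\,ds_4^2+R_3^2\,(ds_2^2+\eta^2)\big].
\end{equation}
It is flat for $R_3=R_4=1$. It is the $Spin(7)$ cone over the squashed sphere for $R_3=3/5$, $R_4^2=9/5$ \cite{ADP}. In both cases there is a parallel Cayley form $\Phi$ invariant under $Sp(2)\times U(1)$.

Let $\xi$ generate the $U(1)$. In an orthonormal frame with $e^0=dr$ and $e^1=rR_3\eta$,
\begin{equation}
d\xi^\flat=2R_3\Big[e^{01}+\frac{1}{R_3}e^{23}+\frac{R_3}{R_4^2}(e^{45}+e^{67})\Big].
\end{equation}
Contracting a Cayley form with two orthonormal vectors gives an orthogonal complex structure on their complement. Invariance therefore implies
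\begin{equation}
\Phi(e_0,e_1,\cdot,\cdot)=\sigma_2\,e^{23}+\sigma_4\,(e^{45}+e^{67}),\qquad \sigma_2,\sigma_4=\pm1 .
\end{equation}
Since $\xi$ preserves $\Phi$, the two-form $d\xi^\flat$ lies in $spin(7)$, which means $\frac12\Phi_{abcd}\,d\xi^\flat_{cd}=-d\xi^\flat_{ab}$. The $01$ component reads $1+\sigma_2/R_3+2\sigma_4R_3/R_4^2=0$. Its only solutions are
\begin{equation}\label{signs}
(\sigma_2,\sigma_4)=(+,-)\ \ \text{(round)},\qquad (\sigma_2,\sigma_4)=(-,+)\ \ \text{(squashed)}.
\end{equation}

These signs are visible on the branes. After reduction along $\xi$, coincident M2 branes away from the tip become D2 branes. Their $\cN=1$ superpotential is proportional to $\varphi_{mnp}\tr\,Y^m[Y^n,Y^p]$ with $\varphi=\iota_\xi\Phi$. In the gauge theory, set $X_1=v\mathbf{1}+Y$ with $v>0$ and $Y$ hermitian. Then $Y$ is the radial mode, $X_2$ is tangent to $S^2$, and $X_3,X_4$ are tangent to $S^4$. The leading term of \eqref{W} is
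\begin{equation}
\frac{4\pi v}{k}\,\mathrm{Re}\,\tr\Big[(x+y)\,Y[X_2,X^2]+x\,Y\big([X_3,X^3]+[X_4,X^4]\big)-y\,X_2[X^3,X^4]\Big].
\end{equation}
Thus $(\sigma_2,\sigma_4)$ correspond to $(\mathrm{sgn}(x+y),\mathrm{sgn}\,x)$, up to one overall sign that is common to all backgrounds. The ABJM point gives $(+,-)$ and fixes this sign to be positive. The squashed sphere then corresponds to \eqref{quadrant}.

Hence $(x_*,y_*)$ is the only fixed point with the signs of the squashed cone. To regard this as a necessary condition for duality, one has to assume that the signs do not change between weak and strong coupling.

\subsection{The moduli space and the order of the quotient}

Diagonal matrices $X_A=\mathrm{diag}(v_{1A},\dots,v_{NA})$ are classical vacua. They are fixed by \eqref{parity}, while the effective superpotential is odd. It therefore vanishes on them to all orders. This is the mechanism of \cite{GKW}.

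The topology of the moduli space can still be corrected by induced Chern-Simons terms, as it is in chiral $\cN=2$ quivers \cite{BCC}. To allow for this, give the $U(1)$ factors levels $\pm\ell$, with $\ell\equiv k$ mod $N$, by adding the supersymmetric completion of
\begin{equation}
\frac{\ell-k}{4\pi N}\big(\tr A\,d\,\tr A-\tr\hat A\,d\,\tr\hat A\big).
\end{equation}
The two $U(1)$ exchanges cancel in every graph, so section 2 holds for any $\ell$.

We work in the region $|v_1|\ll\dots\ll|v_N|$. Let $\alpha_j=\mathrm{Im}(v_j^\dagger dv_j)/|v_j|^2$. The Higgs mechanism sets $A_j=a_j-\alpha_j/2$ and $\hat A_j=a_j+\alpha_j/2$. For $i<j$, the fermion masses in $X_{ij}$ follow from \eqref{yuk} below. In units of $2\pi|v_j|^2/k$, they and the $U(1)$ connections, including Berry terms, are
\begin{center}
\begin{tabular}{c|c|c}
flavor direction & mass & connection $B$\\ \hline
$v_j$ & $1$ & $a_i-a_j+(\alpha_j-\alpha_i)/2$\\
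$\Omega\bar v_j$ & $-(x+y)$ & $a_i-a_j-(\alpha_i+3\alpha_j)/2$\\
the other two & $-x$ & $a_i-a_j-(\alpha_i+\alpha_j)/2$
\end{tabular}
\end{center}
The massive vector $A_{ij}$ couples to the first connection and induces $-\frac1{4\pi}BdB$. This is the familiar drop by one unit, when $U(N)$ is broken to $U(N-1)$, of the level $k_{\rm YM}+N$ that appears in dimensional reduction \cite{CSW}. A fermion of mass $m$ induces $\frac{\mathrm{sgn}\,m}{8\pi}BdB$. The relative sign is fixed because a massive $\cN=2$ vector multiplet induces nothing.

The fields $X_{ji},\hat A_{ji}$ contribute the parity image, obtained by sending $\alpha\to-\alpha$ and reversing the overall sign. Only the mixed terms survive in the sum, which is
\begin{equation}
\frac{1}{4\pi}(a_i-a_j)\,d\big[\alpha_i-\alpha_j+\mathrm{sgn}(x+y)(\alpha_i+3\alpha_j)+2\,\mathrm{sgn}(x)(\alpha_i+\alpha_j)\big].
\end{equation}
This vanishes for ABJM, as it must. At $(x_*,y_*)$ it equals $\frac1{2\pi}(a_i-a_j)\,d(\alpha_i-\alpha_j)$. Summing over pairs and adding the classical terms gives
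\begin{equation}
-\frac{k-N}{2\pi}\sum_i a_i\,d\alpha_i-\frac{\ell-k+N}{2\pi N}\sum_{i,j}a_i\,d\alpha_j .
\end{equation}
The second term would fiber the dual photon of each brane over the positions of the others. It vanishes precisely for $\ell=k-N$. What remains is the topological term of $N$ abelian ABJM theories of level $k-N$. Each $v_j$ then moves on a cone whose link is topologically $S^7/\mathbb{Z}_{k-N}$.

We therefore conjecture that the fixed point $(x_*,y_*)$ of the theory with nonabelian levels $\pm(\ell+N)$ and abelian levels $\pm\ell$ continues to the dual of M theory on $AdS_4\times$ squashed $S^7/\mathbb{Z}_\ell$. The supergravity regime $N\gg\ell$ is the limit $N/k\to1$, which is outside the reach of our expansion.

\section{Conclusions}

The weakly coupled superconformal theories with ABJM field content, $Sp(2)$ symmetry and parity number nine, or seven when $N=3$. The two that were known both have extended supersymmetry. Among the $\cN=1$ theories, one has the symmetry, the Cayley signs and, for a suitable abelian level, the moduli space topology expected of M2 branes on the squashed cone. We have not shown that this fixed point survives to strong coupling. A calculation of its spectrum beyond perturbation theory, to be compared with \cite{DMS,KN}, would test the conjecture.

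\appendix

\section{The general two-loop beta function}

Take real superfields $\phi_i$, real antisymmetric generators $T^a$ with structure constants $f^{abc}$, and a gauge-invariant quartic $W$. Subscripts on $W$ denote derivatives. The Chern-Simons term of each gauge factor is $\frac{k}{4\pi}A^adA^a+\cdots$, and every contraction of adjoint indices includes the factor $2\pi/k$. The scalar potential is $\frac12W_iW_i$. Define
\begin{equation}
\begin{gathered}
M_{ij}=W_{ij},\quad Y_{ij}=W_{ikl}W_{jkl},\quad \Lambda_{ij}=W_{iklm}W_{jklm},\quad h_{ab}=T^a\phi\cdot T^b\phi,\\
S^{ab}=\{T^a,T^b\},\quad C=-T^aT^a,\quad D=\tr(T^aT^b)\,T^aT^b,\quad G=C^2-T^aT^bT^aT^b .
\end{gathered}
\end{equation}
After the gaugino is eliminated, the fermion mass matrix is $M'=M+(T^a\phi)(T^a\phi)^T$. We will show that the two-loop beta function $\beta_W=dW/d\log\mu$ is
\begin{equation}\label{general}
\begin{split}
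64\pi^2\beta_W={}&I_1+2I_2+2I_3+2I_4+I_5-\tfrac12I_6-\tfrac32I_7+\tfrac12I_8+\tfrac12I_9\\
&+W_i\big(\tfrac13\Lambda-6C^2-2D+7G\big)_{ij}\phi_j ,
\end{split}
\end{equation}
where
\begin{equation}
\begin{aligned}
I_1&=\tr\,MY, & I_2&=\tr\,M^2C, & I_3&=\tr\,MT^aMT^a,\\
I_4&=h_{ab}\,\tr\,MT^aT^b, & I_5&=h_{ac}h_{cb}\,\tr\,T^aT^b, & I_6&=S^{ab}\phi\cdot MS^{ab}\phi,\\
I_7&=h_{ac}\,S^{ab}\phi\cdot S^{cb}\phi, & I_8&=f^{abc}f^{abd}h_{ce}h_{ed}, & I_9&=f^{abc}f^{ade}h_{bd}h_{ce}.
\end{aligned}
\end{equation}
We first list the structures that can occur, and then fix their coefficients by supersymmetry. A similar strategy has been used in four dimensions, for example in \cite{St}.

\subsection{The possible structures}

Expand around a constant $\phi$ in the supersymmetric Landau gauge $D^\alpha\Gamma_\alpha=0$. The scalar and vector fluctuations do not mix. Their mass matrices are $M$ and $h$, and the ghosts are massless. One-loop integrals have no poles in three dimensions, and hence neither do figure-eight graphs. Only sunset graphs diverge. Their poles are polynomial in the masses and quartic in $\phi$. Both vertices of a sunset are of the same type, which leaves four cases.
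\begin{itemize}
\item Three scalars, with vertex $W_{ijk}$ and one mass insertion, give $I_1$.
\item Two scalars and a vector, with vertex $T^a$ and two insertions, give $I_2,\dots,I_5$.
\item One scalar and two vectors, with vertex $S^{ab}\phi$ and one insertion, give $I_6,I_7$.
\item Vectors and ghosts, with vertex $f^{abc}$ and two insertions, give $I_8,I_9$.
\end{itemize}
The wave function renormalization is a combination of $\Lambda$, $C^2$, $D$ and $G$. It has no term linear in $W$: such a two-point graph contains a massless tadpole, is independent of the external momentum, or contracts $W_{ijkl}$ with an antisymmetric $T^a_{kl}$.

The scalar self-energy graph has symmetry factor $1/6$ and contains $\int d^3x\,(4\pi|x|)^{-3}$, whose logarithm has coefficient $1/16\pi^2$. It gives the anomalous dimension $\Lambda/192\pi^2$. Therefore
\begin{equation}
64\pi^2\beta_W=\sum_{n=1}^9c_nI_n+W_i\big(\tfrac13\Lambda+g_1C^2+g_2D+g_3G\big)_{ij}\phi_j ,
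\end{equation}
with twelve numbers $c_n,g_n$ that do not depend on the theory.

\subsection{The coefficients}

Suppose the matter consists of complex fields $z$, with $z^\dagger z=\frac12\phi\cdot\phi$ and hermitian generators $H^a$. Put $\mu^a=z^\dagger H^az$ and $W_D=\frac12\mu^a\mu^a$. If $f$ is a holomorphic invariant quartic, $W=W_D+f+\bar f$ defines an $\cN=2$ theory. Its levels do not run, so $W_D$ does not run \cite{GY}. Hence \emph{$\beta_W$ contains no term of degree $(2,2)$ in $(z,\bar z)$}. We impose this in three cases.

\paragraph{Abelian group, $f=0$.}
Let $\rho_I=|z_I|^2$ and $W_D=\frac12\sum K_{IJ}\rho_I\rho_J$, where $K$ is the matrix of contracted charges and can be taken generic. For real indices $i,j$ belonging to $z_I,z_J$,
\begin{equation}
\begin{split}
M_{ij}&=\delta_{ij}\sum_LK_{IL}\rho_L+K_{IJ}\phi_i\phi_j,\\
Y_{ij}&=4\delta_{ij}\sum_LK_{IL}^2\rho_L+2\Big[K_{IJ}^2+K_{IJ}(K_{II}+K_{JJ})+\sum_LK_{IL}K_{LJ}\Big]\phi_i\phi_j .
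\end{split}
\end{equation}
Let $e_1,\dots,e_7$ be the sums over all indices of $\rho_I\rho_J$ times, respectively,
\[
K_{IL}K_{LJ}^2,\ \ K_{IJ}K_{IL}K_{LJ},\ \ K_{IJ}K_{IL}^2,\ \ K_{IJ}K_{II}^2,\ \ K_{II}K_{IJ}^2,\ \ K_{IJ}^3,\ \ K_{IL}K_{LL}K_{LJ}.
\]
They are linearly independent. One finds
\begin{equation}
\begin{gathered}
I_1=8e_1+8e_2+4e_3+12e_4+24e_5+8e_6,\qquad I_2=4e_4+4e_5+2e_7,\\
I_3=-4e_4-2e_7,\quad I_4=-4e_1-4e_5,\quad I_5=-8e_2,\quad I_6=8e_4+16e_6,\quad I_7=16e_5 .
\end{gathered}
\end{equation}
The wave function term is $(4+4g_2)e_3+(4+2g_1)e_4$. Setting $\beta_W=0$ gives
\begin{equation}\label{rel}
\begin{gathered}
c_3=c_2,\quad c_4=2c_1,\quad c_5=c_1,\quad c_6=-\tfrac12c_1,\quad c_7=-c_1-\tfrac14c_2,\\
g_1=-2-4c_1,\qquad g_2=-1-c_1 .
\end{gathered}
\end{equation}

\paragraph{Abelian group, $f=z_1z_2z_3z_4$.}
Gauge invariance requires $\sum_IK_{IJ}=0$. Put $\Sigma=\sum(K_{IJ}+K_{JJ})|\partial_I\partial_Jf|^2$. At order $f\bar f$,
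\begin{equation}
I_1=-8W_D-4\Sigma,\qquad I_2+I_3=2\Sigma,\qquad \tfrac13W_i\Lambda_{ij}\phi_j=8W_D .
\end{equation}
The other structures are at most linear in $W$ and do not contribute. Since $W_D$ contains terms $\rho_I^2$ and $\Sigma$ does not, $c_1=1$ and $c_2=2$. With \eqref{rel}, only $c_8$, $c_9$ and $g_3$ remain.

Gauge invariance gives $W_{ijk}(T^a\phi)_k=[T^a,M]_{ij}$, so the first three terms combine:
\begin{equation}
I_1+2I_2+2I_3=\tr\,M'Y .
\end{equation}

\paragraph{Simple group, $f=0$.}
Take several copies of one irreducible representation and set $2\pi/k=1$. Regard the $H^a$ as real symmetric matrices acting on $\phi$. Write $f^{abc}f^{abd}=a\delta^{cd}$, $\tr\,H^aH^b=B\delta^{ab}$ and $\tilde C=C-a/2$. Then
\begin{equation}
\begin{split}
M'&=\mu^aH^a+(H^a\phi)(H^a\phi)^T+(T^a\phi)(T^a\phi)^T,\\
Y&=2h_{ab}H^aH^b+2(H^aH^b\phi)(H^bH^a\phi)^T+(4\tilde C+B)(H^a\phi)(H^a\phi)^T .
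\end{split}
\end{equation}
We use $H^aH^cH^a=\tilde CH^c$, $H^aH^bH^cH^aH^b=\tilde C(C-a)H^c$, and
\begin{equation}
\begin{split}
z^\dagger H^aH^bz={}&\tfrac12h_{ab}+\tfrac i2f^{abc}\mu^c,\\
z^\dagger H^aH^bH^cz={}&d^{abc}+\tfrac i4(f^{abe}h_{ec}+f^{bce}h_{ea}+f^{ace}h_{eb})
-\tfrac16(f^{bce}f^{aeg}+f^{abe}f^{ecg})\mu^g,
\end{split}
\end{equation}
where $d^{abc}$ is the totally symmetric part. Let $\mu^2,h^2,d^2$ denote the sums of squares of the components. Put $\Theta=\mu^ch_{ab}\tr\,H^cH^aH^b$ and $U=(C-a)h^2+I_9$. Then
\begin{align}
\tr\,M'Y={}&2\Theta+\big[4\tilde C(C-a)+2\tilde C(4\tilde C+B)\big]\mu^2+4U\nonumber\\
&+\big(8d^2+\tfrac12ah^2-I_9-\tfrac13a^2\mu^2\big)+(4\tilde C+B)(h^2+a\mu^2),\nonumber\\
I_4={}&-\Theta-U,\qquad I_5=-Bh^2,\\
I_6={}&4\tilde C(C-a+\tilde C)\mu^2+16d^2+\tfrac13a^2\mu^2,\nonumber\\
I_7={}&(4C-2a)h^2+I_9,\qquad I_8=ah^2 .\nonumber
\end{align}
Also $\Lambda=3BC+6C\tilde C$, $D=BC$, $G=aC/2$ and $W_i\phi_i=2\mu^2$. With the coefficients already found, all terms cancel except
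\begin{equation}
64\pi^2\beta_W=(c_8-\tfrac12)I_8+(c_9-\tfrac12)I_9+(g_3-7)\,aC\mu^2 .
\end{equation}
These three invariants are independent. For $SU(2)$, a real triplet has $\mu=0$ and $I_8=2I_9\neq0$, while two orthonormal doublets have $\mu=0$ and $I_8=I_9\neq0$. This proves \eqref{general}.

As a check, take $U(1)$ with $n$ fields of unit charge and $W=\frac\pi k\eta\,(z^\dagger z)^2$. Then \eqref{general} gives
\[
\beta_\eta\propto3(n+2)\eta^3+\eta^2-2(n+2)\eta-(n+3).
\]
This agrees with the direct supergraph calculation of \cite{AGK,AKK}, as quoted in eq.~(3.2) of \cite{JJP}.

\section{Evaluation for bifundamental matter}

For complex matter in a space $V$, write $W=\frac12\ev{w}$. Here $w$ is a hermitian operator on $\mathrm{Sym}^2V$, and $\ev{\cdot}$ is the expectation value in $z\otimes z$. Let $\mathcal P$ exchange the two factors, and define
\begin{equation}
\cK=H^a\otimes H^a,\qquad L=\tfrac12S^{ab}\otimes S^{ab},\qquad (u\circ w)_{12}=\mathrm{Tr}_3(u_{13}w_{23}).
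\end{equation}
The hermitian and holomorphic blocks of $M'$ and $Y$ are
\begin{equation}
\begin{aligned}
M':&\quad \mathrm{Tr}_2\big[(2w+\mathcal P\cK)(1\otimes zz^\dagger)\big], && (w-\cK)\,z\otimes z,\\
Y:&\quad \mathrm{Tr}_2\big[(4w^2+8\mathcal P(w\circ w))(1\otimes zz^\dagger)\big], && 8(w\circ w)\,z\otimes z .
\end{aligned}
\end{equation}
With real parts understood and $S_1=S^{ab}\otimes1$, it follows that
\begin{equation}\label{complex}
\begin{gathered}
\tr\,M'Y=8\big\langle(2w+\mathcal P\cK)\circ(w^2+2\mathcal P(w\circ w))\big\rangle+16\big\langle(w-\cK)(w\circ w)\big\rangle,\\
I_4=-4\ev{w\circ L},\qquad I_6=4\ev{S_1wS_1}+4\ev{Lw},\qquad \Lambda=12\,\mathrm{Tr}_2\,w^2 .
\end{gathered}
\end{equation}

Now let $P_L$, $P_R$ and $P$ exchange the left color, right color and flavor indices. Put $P_c=P_LP_R$ and $E^{AB}_{CD}=\Omega^{AB}\Omega_{CD}$. In units $2\pi/k=1$, the theory \eqref{W} has
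\begin{equation}
\cK=\kappa\otimes1,\qquad w=\kappa\otimes t,\qquad \kappa=P_L-P_R,\qquad t=\tfrac x2(1-P)+\tfrac y2E .
\end{equation}
In particular, the two Yukawa tensors are
\begin{equation}\label{yuk}
2w+\mathcal P\cK=\kappa\otimes\big(x-(x+1)P+yE\big),\qquad w-\cK=\kappa\otimes(t-1).
\end{equation}

The $U(N)$ completeness relation gives $C=0$, $D=16\nu$, $G=2\nu$, and
\begin{equation}
\kappa^2=2-2P_c,\qquad \kappa\circ\kappa=N(P_L+P_R)-2,\qquad L=2-4P_c+N(P_L+P_R).
\end{equation}
The color factors in \eqref{complex} are then
\begin{equation}
\begin{gathered}
\kappa\circ\kappa^2=\kappa(\kappa\circ\kappa)=-2\kappa,\qquad \kappa\circ\big(P_c(\kappa\circ\kappa)\big)=(N^2-2)\kappa,\\
\kappa\circ L=(N^2-4)\kappa,\qquad L\kappa=6\kappa,\qquad S_1\kappa S_1=2(N^2+2)\kappa .
\end{gathered}
\end{equation}
In flavor space $P^2=1$, $PE=-E$ and $E^2=4E$. The unit of the product $\circ$ is $P$, and $1\circ1=4$, $1\circ E=1$, $E\circ E=P$.

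Only the flavor-antisymmetric part of a tensor contributes to $\ev{\kappa\otimes\cdot}$. We therefore represent $\alpha+\beta P+\gamma E$ by the pair $(\alpha-\beta,2\gamma)$, so that $t$ is $(x,y)$. The flavor products we need are
\begin{equation}
\begin{split}
Z_1&=(2t-P)\circ t^2=\big(\tfrac12x^3+\tfrac32x^2y-y^3-x^2,\ -3x^2y-2xy^2-2xy-2y^2\big),\\
Z_2&=4(2t-P)\circ\big(P(t\circ t)\big)\\
&=\big(7x^3+7x^2y+xy^2+y^3+x^2+2xy-y^2,\ 4xy^2-4xy\big),\\
Z_3&=4(t-1)(t\circ t)=\big((x-1)(x^2+2xy-y^2),\ -3x^2y-6xy^2-y^3+4xy\big).
\end{split}
\end{equation}
The partial traces are $\mathrm{Tr}_2\,t=\frac12(3x+y)$ and $\mathrm{Tr}_2\,t^2=\frac32x^2+xy+y^2$.

Write the right side of \eqref{general} as $4\ev{\kappa\otimes b}$. Restoring $2\pi/k$ gives \eqref{flow}, with
\begin{equation}
\begin{split}
b={}&-4Z_1+(N^2-2)Z_2-2Z_3+\big[\nu(6x^2+4xy+4y^2)-10N^2+4\big](x,y)\\
&-(N^2-4)(3x+y)\,(1,0)+b_0 .
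\end{split}
\end{equation}
The term $b_0$ comes from $I_5,I_7,I_8,I_9$ and does not depend on $W$. It is $SU(4)$ invariant and odd under \eqref{parity}, so it is a multiple of $(1,0)$. Since $b$ vanishes at the $\cN=2$ point, $b_0=-(N^2-4)(1,0)$. This gives \eqref{b}.

\section{Detailed analysis of the fixed points}

\subsection{Counting the zeros}

Throughout, $\nu\ge3$. On the line $y=0$,
\begin{equation}
\begin{split}
b_x&=(x-1)\big[(13\nu-11)x^2+(14\nu-6)x+\nu-3\big],\\
q&=(3\nu+9)x^2-(2\nu-2)x-5\nu-3 .
\end{split}
\end{equation}
The bracket has discriminant $4(36\nu^2+8\nu-24)>0$ and no positive root, so there are three simple real zeros. At none of them does $q$ vanish. Indeed $q(1,0)=8-4\nu<0$, and the resultant of the two quadratics is
\begin{equation}
16\big[(17\nu^2-4\nu-15)^2-(17\nu^2+15\nu-8)(17\nu^2+5\nu-6)\big]<0 .
\end{equation}
Hence $\det J=2q\,\partial_xb_x\neq0$ at these three points.

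All other zeros have $y\ne0$ and lie on the ellipse $q=0$. One is the ABJM point, where $J$ has eigenvalues $4\nu+36$ and $16\nu$. To find the rest, put $x=-1+r$, $x+y=1+mr$ and $\epsilon=1/\nu\in(0,\frac13]$. Then
\begin{equation}
q=\nu r\,\big[4(m-1)+rQ\big],\qquad b_x=\nu r\,\big[4p_1+4p_2r+p_3r^2\big],
\end{equation}
where
\begin{equation}
\begin{aligned}
Q&=1+2m^2+\epsilon(2+6m+m^2)>0,\\
p_1&=2-m+3\epsilon(2+m),\qquad p_2=-4+\epsilon(-5+2m+4m^2),\\
p_3&=6+4m+2m^2+m^3+\epsilon(4-10m-8m^2+3m^3).
\end{aligned}
\end{equation}
The ellipse is parametrized by $r=4(1-m)/Q$. The remaining zeros are the roots of $F=p_1Q^2+4(1-m)p_2Q+4(1-m)^2p_3$, which expands to
\begin{equation}
\begin{split}
F={}&10-17m-24m^2+32m^3+8m^4\\
&+\epsilon\,(-22-85m+144m^2+142m^3-32m^4-12m^5)\\
&+\epsilon^2(-8+64m+316m^2+202m^3-2m^4-5m^5)\\
&+\epsilon^3(24+156m+312m^2+192m^3+42m^4+3m^5).
\end{split}
\end{equation}
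The leading coefficient $\epsilon(3\epsilon+4)(\epsilon-3)$ is negative, so there is no root at $m=\infty$. A simple root is a transverse intersection of $b_x=0$ with the ellipse, and so has $\det J\ne0$. At $\epsilon=0$, $F=(2m-1)(4m^3+18m^2-3m-10)$, which gives the last four rows of the table in section 2.

\paragraph{Negative roots.}
We have
\begin{equation}
\begin{split}
F(-4)&=-306-2370\epsilon-3528\epsilon^2-216\epsilon^3<0,\\
F(-1)&=-21+45\epsilon+45\epsilon^2+27\epsilon^3\le0,
\end{split}
\end{equation}
and $F(-\frac12)\geq9$. So there is a root below $-4$ and a root $m_*\in[-1,-\frac12)$. The coefficients of $m^0,m^1,m^3,m^5$ have signs $+,-,+,-$. By Descartes' rule there are at most two negative roots, so both are simple.

\paragraph{Positive roots.}
We have $F(0)>0$, $F(1)>0$ and $F(+\infty)<0$.

For $N\ge4$, $F(\frac12)=\frac{105}{32}\epsilon(-4+39\epsilon+63\epsilon^2)<0$. There are then three positive roots, and all five roots are simple.

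For $N=2$, $F=-\frac49(m+1)(2m^2+9m-2)(5m^2-26m+3)$, which has five simple real roots.

For $N=3$,
\begin{equation}
\hat F=512F=3672-13476m-232m^2+27280m^3+2074m^4-805m^5 .
\end{equation}
This decreases on $[0,\frac15]$, and $\hat F''>32000$ on $[\frac15,1]$. Since $\hat F(\frac25)>35$ and $|\hat F'(\frac25)|<140$, it follows that $\hat F>35-140^2/64000>0$ on $[0,1]$. The Taylor coefficients at $m=1$ have signs $+,+,+,+,-,-$. So there is exactly one positive root, and it is simple.

The number of real zeros is thus $3+1+5=9$, or $3+1+3=7$ for $N=3$. In every case the nine complex zeros saturate B\'ezout's bound, so the cubic parts of $b_x$ and $b_y$ have no common nontrivial zero. This excludes weakly coupled fixed points at which $x$ or $y$ grows with $k$.

Higher loops add terms $k^{-n}b^{(n)}(x,y)$, $n\geq1$, to $b$. The levels do not run, and the symmetries allow no other coupling. At each order in $1/k$, the correction to a fixed point solves a linear equation with matrix $J$. Since $J$ is invertible, the correction exists and is unique. This proves statement 1.

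\subsection{Symmetries}

A current that is conserved at a weakly coupled fixed point reduces, as $k\to\infty$, to a gauge-invariant current of the free theory, and must preserve the leading Yukawa couplings \eqref{yuk}. The free currents generate $u(4)\oplus u(4)$, acting separately on fermions and scalars. Under $Sp(2)$, $u(4)=\mathbf1+\mathbf5+\mathbf{10}$. It is therefore enough to test a generator that acts as $\alpha u$ on fermions and $\beta u$ on scalars, with $u$ in one of these representations.

For $u\in\mathbf1$, the second tensor in \eqref{yuk} requires $\alpha=\beta$ unless $(x,y)=(1,0)$.

For $u\in\mathbf5$ or $\mathbf{10}$, the variation of the first tensor is
\begin{equation}
-(x+1)(\alpha-\beta)(u\otimes1-1\otimes u)P+y(\alpha\pm\beta)\,[u\otimes1,E],
\end{equation}
with the upper sign for $\mathbf5$. The two operators are independent, since the first has rank at least six and the second has rank two. If $y=0$, the two tensors together force $\alpha=\beta$. If $y\neq0$, the $\mathbf{10}$ requires $\alpha=\beta$, and the $\mathbf5$ requires $\beta=-\alpha$ and $x=-1$.

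In this last case, $u$ connects the $\mathbf5$ and the $\mathbf1$ of $\Lambda^2\mathbb{C}^4$, on which $t-1$ has eigenvalues $-2$ and $2y-2$. Invariance of the second tensor requires these to be opposite. Hence $y=2$, which is ABJM.

Away from $(1,0)$ and $(-1,2)$, every continuous symmetry thus acts in the same way on scalars and fermions, and commutes with the supercharge. An extended superconformal algebra would contain an R-symmetry that does not. The symmetry is $Sp(2)\times U(1)$ for $y\ne0$. For $y=0$ it is $SU(4)\times U(1)$, which keeps $y=0$ to all orders. This proves statement 2.

\subsection{The distinguished point}

The condition \eqref{quadrant} fails at ABJM and on the line $y=0$. On the ellipse it requires $r>1$ and $m<0$. For $m<-4$,
\[
Q-4(1-m)=2m^2+4m-3+\epsilon(2+6m+m^2)>13-\tfrac73>0,
\]
so $r<1$. For $m\in[-1,-\frac12]$ we have $Q\le1+2m^2$, and hence $r\ge\frac83$. Then $x\ge\frac53$ and $x+y\le-\frac13$. So $m_*$ is the only root that satisfies \eqref{quadrant}.

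This root is simple for every real $\epsilon\in(0,\frac13]$. The eigenvalues of $J$ are therefore real, nonzero and continuous in $\epsilon$. At $\epsilon=\frac13$ we have $m_*=-1$, $(x_*,y_*)=(3,-6)$ and
\begin{equation}
J=\begin{pmatrix}720&288\\192&240\end{pmatrix},
\end{equation}
with eigenvalues $144$ and $816$. Both eigenvalues are thus positive for all $N\ge2$. This proves statement 3.

\end{document}
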